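# Rigidity of the virtual orbifold product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherotzke and Sibilla proved that the derived loop stack of a smooth affine quotient Deligne–Mumford stack categorifies the virtual orbifold product on $K_0$. We prove that *every* right t-exact monoidal extension of the convolution product on the inertia stack does so. The result holds on all higher K-groups, integrally, in any characteristic, and for smooth Artin stacks with affine inertia and the resolution property. We deduce that such an extension can induce the K-theoretic Chen–Ruan product only when all stabilizers act trivially on tangent spaces. We also show that, for an effective orbifold with a stacky point, the derived category of the inertia stack carries no such monoidal structure, for any choice of associator.

## 1. Introduction

### Notation

Let $\mathcal X$ be a smooth algebraic stack of finite presentation over a field $k$, whose inertia $p:I\to\mathcal X$ is an affine morphism. Let $e:\mathcal X\to I$ be the unit section. Put $I^2=I\times_{\mathcal X}I$, and let $q_1,q_2,\mu:I^2\to I$ be the projections and the multiplication.

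We write $\mathrm{coh}$ for the abelian category of coherent sheaves, and $\mathrm{Coh}$ for the stable ∞-category of bounded complexes with coherent homology. Thus $\mathrm{Coh}(\mathcal X)=\mathrm{Perf}(\mathcal X)$. We put $G_*=K_*(\mathrm{Coh})$. Indexing is homological, and *discrete* means lying in the heart.

Let $\mathcal A$ be the category of coherent sheaves $A$ on $I$ such that $p_*A$ is coherent. If the inertia is finite, then $\mathcal A=\mathrm{coh}(I)$. The category $\mathcal A$ is monoidal under the underived convolution
$$A\star B=\mu_*(q_1^*A\otimes q_2^*B).$$

### Previous results

For a complex orbifold, $K_0(I)$ carries many products of the form
$$x*y=\mu_*\big(q_1^*x\cdot q_2^*y\cdot\lambda_{-1}(V^\vee)\big),\tag{1}$$
with $V$ a vector bundle on $I^2$ [EJK]. Two are distinguished.

* The *orbifold product* $*_{\rm orb}$ of Jarvis, Kaufmann and Kimura [JKK] uses the Chen–Ruan obstruction bundle $V=\mathcal R$ [CR].
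* The *virtual product* $*_{\rm vir}$ [GLSUX, EJK] uses the excess bundle $V=E=T_{\mathcal X}|_{I^2}/(q_1^*T_I+q_2^*T_I)$.

Hinich [Hi] identified sheaves on the inertia orbifold, under $\star$, with the Drinfeld centre of the category of sheaves on the orbifold. He proposed expressing $*_{\rm orb}$ through this monoidal structure.

The functor $\star$ is not exact, and sheaves on twisted sectors generally have no $\star$-flat resolutions. So to get a product on K-theory, one must first choose a way to derive $\star$.

Scherotzke and Sibilla [SS, Theorem 1.1] treated one choice, the string tensor product of Ben-Zvi, Francis and Nadler [BFN] on the derived loop stack $L\mathcal X$. They obtained a ring isomorphism
$$(K_0(I),*_{\rm vir})\cong (G_0(L\mathcal X),\otimes^{\rm str}).$$
Here $\operatorname{char}k=0$, and $\mathcal X=[X/G]$ is Deligne–Mumford with finite inertia, with $X$ affine and $G$ linear.

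To my knowledge this is the strongest previous result on categorifying these products. In related work:

* Fu and Nguyen [FN] extended the formula for $*_{\rm orb}$ to rational higher K-theory.
* Fu, Porta, Scherotzke and Sibilla [FPSS] described $L\mathcal X$ for tame Deligne–Mumford stacks over a field.
* Mann and Robalo [MR] categorified the genus zero Gromov–Witten theory of smooth projective varieties by a lax operad action.

### New results

**Definition.** A *t-monoidal category* is a small stable monoidal ∞-category $\mathcal C$ with a bounded t-structure such that $\otimes$ is exact in each variable, the unit is discrete, and $\mathcal C_{\ge0}\otimes\mathcal C_{\ge0}\subset\mathcal C_{\ge0}$. Its heart is monoidal under $A\odot B=\pi_0(A\otimes B)$.

A *derived extension* of $\mathcal A$ is a t-monoidal category $\mathcal C$ together with an exact monoidal functor $\Phi:(\mathcal A,\star)\to(\mathcal C^\heartsuit,\odot)$. It is *tight* if $\Phi$ is an equivalence.

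We do not require $\mathcal C$ to be braided, $k$-linear, or of geometric origin.

A *finite section* is a finite morphism $Z\to\mathcal X$ together with an $\mathcal X$-morphism $a:Z\to I$. Finite sections $(Z,a)$ and $(W,b)$ have a product $ab:Z\times_{\mathcal X}W\to I$. Since $\mathcal X$ is smooth, there is a derived external product
$$\boxtimes:\mathrm{Coh}(Z)\times \mathrm{Coh}(W)\to \mathrm{Coh}(Z\times^{\mathbf L}_{\mathcal X}W).$$
The inclusion $j:Z\times_{\mathcal X}W\to Z\times^{\mathbf L}_{\mathcal X}W$ induces an isomorphism on $G_*$, by the theorem of the heart (§2). Write $x\cap y=j_*^{-1}(x\boxtimes y)$ for the refined intersection product.

**Theorem A.**

1. There is a unique graded ring structure $*_{\rm vir}$ on $K_*(\mathcal A)$ such that, for all finite sections,
$$a_*x*_{\rm vir}b_*y=(ab)_*(x\cap y)\qquad(x\in G_*(Z),\ y\in G_*(W)).\tag{2}$$
If $\mathcal X$ is Deligne–Mumford with finite inertia and stabilizer orders invertible in $k$, it is given in all degrees by (1) with $V=E$.

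2. **(Rigidity.)** Suppose $\mathcal X$ has the resolution property, meaning that every coherent sheaf is a quotient of a vector bundle. Let $(\mathcal C,\Phi)$ be any derived extension. For $M\in\mathrm{coh}(Z)$ and $N\in\mathrm{coh}(W)$ there are natural isomorphisms
$$\pi_i(\Phi a_*M\otimes\Phi b_*N)\cong\Phi\big((ab)_*\mathcal Tor_i^{\mathcal O_{\mathcal X}}(M,N)\big).\tag{3}$$
The map $\Phi_*:(K_*(\mathcal A),*_{\rm vir})\to K_*(\mathcal C)$ is a homomorphism of graded rings. It is an isomorphism if the extension is tight.

3. The complexes on $L\mathcal X$ with perfect pushforward to $\mathcal X$ form a tight derived extension under $\otimes^{\rm str}$. For this extension, part 2 holds without the resolution property. In particular, whenever the inertia is finite,
$$(G_*(I),*_{\rm vir})\cong (G_*(L\mathcal X),\otimes^{\rm str}).$$

The theorem of [SS] is the degree zero case of part 3 for affine quotients in characteristic zero. The main new assertion is part 2: the underived product $\star$ already determines the higher Tor objects and the K-theory ring. This settles Hinich's proposal for all derived extensions at once.

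**Theorem B.** Let $\mathcal X$ be Deligne–Mumford over $\mathbb C$, with finite inertia and the resolution property. The following are equivalent.

1. For some derived extension, $\Phi_*:(K_0(I),*_{\rm orb})\to K_0(\mathcal C)$ is an injective ring homomorphism.
2. $*_{\rm orb}=*_{\rm vir}$ on $K_0(I)$.
3. Every stabilizer acts trivially on the tangent space.

One might try to avoid this obstruction by changing the associator. The next theorem allows any associator and does not use the resolution property.

**Theorem C.** Let $\mathcal X$ be Deligne–Mumford over $\mathbb C$, with finite inertia, generically trivial stabilizers, and at least one nontrivial stabilizer. Let $\mathcal C$ be a t-monoidal category whose heart is $\mathrm{coh}(I)$ as an abelian category. Assume only that $A\odot B\cong A\star B$ for each pair of objects, with no naturality or compatibility condition.

1. There is a point $\xi:\operatorname{Spec}\mathbb C\to\mathcal X$ with $\operatorname{Ext}^2_{\mathcal C}(e_*\mathcal O_{\mathcal X},e_*\xi_*\mathbb C)\ne0$. Consequently $\mathcal C$ cannot be $\mathrm{Coh}(I)$ with its standard heart.
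2. If $\mathcal X$ has an isolated stacky point, the product on $K_0(\mathcal C)=K_0(I)$ is not $*_{\rm orb}$.

For example, the evident lift of the orbifold product to $\mathrm{Coh}(I)$ is
$$(F,F')\mapsto\mu_*\Big(\mathbf Lq_1^*F\otimes^{\mathbf L}\mathbf Lq_2^*F'\otimes\bigoplus_i\Lambda^i\mathcal R^\vee[i]\Big).$$
By Theorem C(1), it is not the tensor product of any monoidal structure with unit $e_*\mathcal O_{\mathcal X}$. The same holds for every connective perfect kernel with $\pi_0=\mathcal O_{I^2}$. So even for the virtual product, one must leave $\mathrm{Coh}(I)$.

These obstructions concern right t-exact tensor products. They do not exclude other notions of categorification, such as lax operad actions.

**Method and credit.** The key point is Lemma 3.1: an object that is dualizable merely in the heart is automatically flat. Its proof is modelled on the classical argument that a surjective Morita pairing is bijective. We apply it first to vector bundles, and then to tautological invertible bimodules that move the untwisted sector to the twisted ones.

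The use of the theorem of the heart and of the excess bundle follows [SS]. Formula (2) is a K-theoretic analogue of the hidden loop product of [BGNX].

## 2. Preliminaries

We use two facts about connective K-theory.

* Biexact functors of small stable ∞-categories induce natural pairings on K-groups. In particular, $K_*$ of a stable monoidal ∞-category is a graded ring [BGT].
* For a bounded t-structure, the natural map $K(\mathcal C^\heartsuit)\to K(\mathcal C)$ is an equivalence. This is the theorem of the heart [Ba]. Hence the map induced on K-groups by a t-exact functor depends only on its restriction to hearts.

For a t-monoidal category, $\pi_0:\mathcal C_{\geq0}\to\mathcal C^\heartsuit$ is a monoidal localization, and the inclusion of the heart is lax monoidal [HA, §2.2.1]. So algebras, modules and bimodules in the heart are the same as discrete ones in $\mathcal C$.

To form relative tensor products, we enlarge $\mathcal C$.

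**Lemma 2.1.** A t-monoidal category $\mathcal C$ admits a fully faithful t-exact monoidal functor to a presentable stable monoidal ∞-category $\mathcal D$ with an accessible t-structure, such that $\otimes$ preserves colimits in each variable and
$$\mathcal D_{\ge0}\otimes\mathcal D_{\ge0}\subset\mathcal D_{\ge0},\qquad\bigcap_n\mathcal D_{\ge n}=0.$$

*Proof.* Give $\operatorname{Ind}\mathcal C$ its induced monoidal structure and t-structure [SAG, C.2.4.3]. It has all the required properties except possibly the last.

Let $\mathcal N=\bigcap_n(\operatorname{Ind}\mathcal C)_{\ge n}$. This is a presentable stable subcategory closed under colimits. It is a two-sided tensor ideal, because the objects of $\mathcal C$ are bounded below and generate under colimits. Hence the localization $\ell:\operatorname{Ind}\mathcal C\to\mathcal D:=\mathcal N^\perp$ is monoidal [HA, 2.2.1.9].

Every truncated object lies in $\mathcal D$. So $\mathcal D$ contains $\mathcal C$, is closed under truncations, and inherits the t-structure. The fibre of $M\to\ell M$ lies in $\mathcal N$, so $\ell$ preserves connective objects. Therefore the tensor product of $\mathcal D$ does too. Finally, $\bigcap_n\mathcal D_{\ge n}=\mathcal N\cap\mathcal N^\perp=0$. ∎

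For discrete algebras $R,S$ in $\mathcal D$, write ${}_R\mathcal D$, $\mathcal D_S$ and ${}_R\mathcal D_S$ for the categories of modules and bimodules. They have t-structures detected by the forgetful functors to $\mathcal D$.

The bar construction shows that relative tensor products preserve connective objects. For discrete $M$ and $N$, it also shows that $\pi_0(M\otimes_RN)$ is the coequalizer $M\odot_RN$ in the heart.

## 3. Automatic flatness

**Lemma 3.1.** Let $\mathcal E$ be a stable monoidal ∞-category acting on the left on a stable ∞-category $\mathcal M$. Suppose that:

* both have t-structures, $\mathbf 1$ is discrete, and $\bigcap_n\mathcal M_{\ge n}=0$;
* the tensor product and the action are exact in each variable and preserve connective objects.

Let $A,A'\in\mathcal E^\heartsuit$ admit maps
$$c:\mathbf 1\to A\odot A',\qquad v:A'\odot A\to\mathbf 1,\qquad(1\odot v)(c\odot1)=\mathrm{id}_A.$$
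Then $A\otimes M$ is discrete for every discrete $M\in\mathcal M$.

*Proof.* The map $c$ is not known to lift to $A\otimes A'$, so we form the pullback
$$Q=\mathbf 1\times_{A\odot A'}(A\otimes A').$$
Call its projections $\epsilon:Q\to\mathbf 1$ and $\tilde c:Q\to A\otimes A'$. The fibre of $\epsilon$ is $\tau_{\ge1}(A\otimes A')$. Thus $Q$ is connective and $\pi_0\epsilon$ is an isomorphism. Let $\tilde v:A'\otimes A\to\mathbf 1$ be the map induced by $v$.

The maps $(1\otimes\tilde v)(\tilde c\otimes1)$ and $\epsilon\otimes1$ from $Q\otimes A$ to $A$ agree on $\pi_0$, by hypothesis. Their source is connective and their target is discrete, so they are homotopic. Acting on $M$ gives
$$\epsilon\otimes1_{A\otimes M}\simeq(1_A\otimes\tilde v\otimes1_M)(\tilde c\otimes1_{A\otimes M}).\tag{4}$$

Let $F=\tau_{\ge1}(A\otimes M)$, with its map $u:F\to A\otimes M$. The composite
$$w:A'\otimes F\xrightarrow{1\otimes u}A'\otimes A\otimes M\xrightarrow{\tilde v\otimes1}M$$
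is null, because its source is 1-connective and its target is discrete. Precomposing (4) with $1_Q\otimes u$ gives
$$u\,(\epsilon\otimes1_F)\simeq(1_A\otimes w)(\tilde c\otimes1_F)\simeq0.\tag{5}$$

Suppose $F\neq0$. There is a largest $n\ge1$ with $F\in\mathcal M_{\ge n}$, and then $\pi_nF\ne0$. The fibre of $\epsilon\otimes1_F$ is $(n+1)$-connective, so this map is an isomorphism on $\pi_n$. So is $u$. This contradicts (5). ∎

The mirror statement for right actions follows by reversing the monoidal structure. The lemma applies to any invertible object of $\mathcal E^\heartsuit$, since an equivalence can be promoted to an adjoint equivalence. Taking $\mathcal E={}_R\mathcal D_R$ gives the following.

**Corollary 3.2.** Let $R$ be a discrete algebra in $\mathcal D$, and let $\Theta$ be a discrete $R$-bimodule that is invertible for $\odot_R$. Then $\Theta\otimes_R-$ and $-\otimes_R\Theta$ preserve discrete modules. In particular, $\Theta$ is invertible in ${}_R\mathcal D_R$, with the same inverse.

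## 4. The untwisted sector

**Proposition 4.1.** If $\mathcal X$ has the resolution property, every derived extension $(\mathcal C,\Phi)$ satisfies the following condition.

> **(U)** There is a t-exact monoidal functor $\Psi:\mathrm{Perf}(\mathcal X)\to\mathcal C$ whose restriction to hearts is monoidally isomorphic to $\Phi e_*$.

*Proof.* Put $\phi=\Phi e_*$. This is an exact monoidal functor $\mathrm{coh}(\mathcal X)\to\mathcal C^\heartsuit$. Let $\mathcal V$ be the category of vector bundles on $\mathcal X$.

For $V\in\mathcal V$, the object $\phi V$ is dualizable in $\mathcal C^\heartsuit$. By Lemma 3.1, the map $\phi V\otimes\phi V'\to\phi V\odot\phi V'$ is an equivalence. So the lax monoidal functor $\mathcal V\to\mathcal C^\heartsuit\to\mathcal C$ is monoidal.

The ∞-category $K^b(\mathcal V)$ of bounded complexes up to homotopy is the stable envelope of the additive category $\mathcal V$. By the universal property of Day convolution [HA, §§4.8.1–4.8.2], the monoidal functors out of $\mathcal V$ extend to exact monoidal functors
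$$\mathrm{Perf}(\mathcal X)\longleftarrow K^b(\mathcal V)\xrightarrow{\ \tilde\phi\ }\mathcal C.$$

The left functor is the Verdier quotient by the acyclic complexes. Indeed, a noetherian stack with affine stabilizers and the resolution property has affine diagonal [To, Proposition 1.3]. For such a stack, $D^b(\mathrm{coh}\,\mathcal X)\simeq\mathrm{Coh}(\mathcal X)$ [AB, Corollary 2.11]. By smoothness, every coherent sheaf has a finite resolution in $\mathcal V$.

Filtering a complex $V_\bullet$ by its brutal truncations gives
$$\pi_i\tilde\phi(V_\bullet)\cong H_i(\phi V_\bullet)\cong\phi H_i(V_\bullet).$$
So $\tilde\phi$ kills acyclic complexes. By the universal property of monoidal localization [HA, §4.1.7], it descends to a monoidal functor $\Psi$. The same formula shows that $\Psi$ is t-exact.

Finally, $\Psi^\heartsuit$ and $\phi$ are right exact and monoidally isomorphic on $\mathcal V$. Every coherent sheaf is a quotient of a vector bundle, so this isomorphism extends uniquely to $\mathrm{coh}(\mathcal X)$. The extension is monoidal, since that can be checked after precomposing with such quotient maps. ∎

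## 5. The twisted sectors

This section does not use the resolution property.

**Proposition 5.1.** Let $(\mathcal C,\Phi)$ be a derived extension satisfying (U), and let $(Z,a)$ and $(W,b)$ be finite sections. Then (3) holds, and
$$\Phi_*(a_*x)\cdot\Phi_*(b_*y)=\Phi_*(ab)_*(x\cap y)\tag{6}$$
for all $x\in G_*(Z)$ and $y\in G_*(W)$.

*Proof.* Let $R$ and $S$ be the coherent commutative $\mathcal O_{\mathcal X}$-algebras defining $Z$ and $W$. Affine pushforward gives t-exact equivalences
$$\mathrm{Coh}(Z)\simeq{}_R\mathrm{Perf}(\mathcal X),\qquad \mathrm{Coh}(W)\simeq\mathrm{Perf}(\mathcal X)_S,\qquad\mathrm{Coh}(Z\times^{\mathbf L}_{\mathcal X}W)\simeq{}_R\mathrm{Perf}(\mathcal X)_S.$$
Under them, $M\boxtimes N$ is the bimodule $M\otimes^{\mathbf L}_{\mathcal O_{\mathcal X}}N$.

*Step 1: invertible bimodules in $\mathcal A$.* Let $H=p_*\mathcal O_I$, a commutative Hopf algebra on $\mathcal X$. Then $\mathcal A$ is the category of $H$-modules that are coherent over $\mathcal O_{\mathcal X}$. The product $\star$ is the tensor product over $\mathcal O_{\mathcal X}$, with $H$ acting through its coproduct $h\mapsto\sum h_{(1)}\otimes h_{(2)}$. The functor $e_*$ lets $H$ act through the counit.

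The section $a$ is an algebra map $a:H\to R$. Let $\theta_a=a_*\mathcal O_Z$, that is, $R$ with $H$ acting through $a$. Since $R$ is commutative, left and right multiplication make $\theta_a$ an $e_*R$-bimodule in $\mathcal A$.

Let $a':Z\to I$ be a second section over $Z$. The bimodule $\theta_a\star_{e_*R}\theta_{a'}$ is $R\otimes_RR=R$, with $h$ acting by $\sum a(h_{(1)})a'(h_{(2)})$. This is the bimodule attached to the pointwise product of $a$ and $a'$. The identity section gives the unit bimodule $e_*R$. Hence $\theta_a$ is invertible, with inverse $\theta_{a^{-1}}$. The same holds for $\theta_b$.

Now let $P$ be a coherent $(R,S)$-bimodule on $\mathcal X$, that is, a coherent sheaf on $Z\times_{\mathcal X}W$. The object $\theta_a\star_{e_*R}e_*P\star_{e_*S}\theta_b$ is $P$, with $h$ acting by $m\mapsto\sum a(h_{(1)})\,m\,b(h_{(2)})$. Therefore
$$\theta_a\star_{e_*R}e_*P\star_{e_*S}\theta_b\cong(ab)_*P.\tag{7}$$
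In the same way,
$$\theta_a\star_{e_*R}e_*M\cong a_*M,\qquad e_*N\star_{e_*S}\theta_b\cong b_*N.\tag{8}$$
All three isomorphisms are natural.

*Step 2: three t-exact functors.* Embed $\mathcal C$ in $\mathcal D$ as in Lemma 2.1. By (U) we have discrete algebras
$$\bar R=\Psi R=\Phi e_*R,\qquad\bar S=\Psi S=\Phi e_*S.$$
Since $\Phi$ is exact and monoidal, it preserves relative tensor products in the hearts. So $\Theta_a=\Phi\theta_a$ and $\Theta_b=\Phi\theta_b$ are invertible bimodules in the heart. Define exact functors with values in $\mathcal D$ by
$$\begin{aligned}
T_a(M)&=\Theta_a\otimes_{\bar R}\Psi M, &&M\in\mathrm{Coh}(Z),\\
T_b(N)&=\Psi N\otimes_{\bar S}\Theta_b, &&N\in\mathrm{Coh}(W),\\
T(P)&=\Theta_a\otimes_{\bar R}\Psi P\otimes_{\bar S}\Theta_b, &&P\in\mathrm{Coh}(Z\times^{\mathbf L}_{\mathcal X}W).
\end{aligned}$$

By Corollary 3.2, each sends discrete objects to discrete objects. On hearts they therefore agree with their $\pi_0$. By (7) and (8), these restrictions are $\Phi a_*$, $\Phi b_*$ and $\Phi(ab)_*$. The t-structures on the sources are bounded, so all three functors take values in $\mathcal C$ and are t-exact.

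*Step 3: conclusion.* Associativity of relative tensor products and monoidality of $\Psi$ give an equivalence of biexact functors
$$T_a(M)\otimes T_b(N)\simeq\Theta_a\otimes_{\bar R}(\Psi M\otimes\Psi N)\otimes_{\bar S}\Theta_b\simeq T(M\boxtimes N).\tag{9}$$
Taking $\pi_i$ for discrete $M$ and $N$ gives (3).

By the theorem of the heart, the maps induced on K-groups are
$$(T_a)_*=\Phi_*a_*,\qquad(T_b)_*=\Phi_*b_*,\qquad T_*=\Phi_*(ab)_*j_*^{-1}.$$
Applying K-theory to (9) gives (6). ∎

## 6. Proof of Theorem A

**The loop stack is a tight derived extension.** The evaluation map $\rho:L\mathcal X\to\mathcal X$ is a derived group over $\mathcal X$ with classical truncation $I$. It is affine, because its truncation is.

The pair of pants is homotopy equivalent to a wedge of two circles. So its mapping stack is $L\mathcal X\times^{\mathbf L}_{\mathcal X}L\mathcal X$, and its three boundary maps are the two projections and composition of loops. Thus $\otimes^{\rm str}$ is convolution on this derived group. Explicitly, $\mathrm{QCoh}(L\mathcal X)$ is the category of modules over $\mathcal H=\rho_*\mathcal O$, and $\otimes^{\rm str}$ is the derived tensor product over $\mathcal O_{\mathcal X}$, with $\mathcal H$ acting through its coproduct.

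The functor $\rho_*$ is monoidal, conservative and t-exact. Hence
$$\mathcal L=\{F\in\mathrm{QCoh}(L\mathcal X):\rho_*F\in\mathrm{Perf}(\mathcal X)\}$$
is t-monoidal. Since $\pi_0\mathcal H=H$ as Hopf algebras, the heart of $\mathcal L$ is $(\mathcal A,\star)$. If $I$ is finite over $\mathcal X$, then $\mathcal L=\mathrm{Coh}(L\mathcal X)$.

Pushforward along the constant loops $\mathcal X\to L\mathcal X$ is t-exact and monoidal. So $\mathcal L$ satisfies (U), whether or not $\mathcal X$ has the resolution property.

**Existence and uniqueness of the product.** Transport the ring structure of $K_*(\mathcal L)$ to $K_*(\mathcal A)$ by the theorem of the heart. By Proposition 5.1, it satisfies (2).

For $A\in\mathcal A$, the algebra $H/\operatorname{Ann}(A)$ embeds in $\mathcal End(p_*A)$ and is therefore coherent. Thus $\mathcal A$ is the filtered union of the categories $\mathrm{coh}(Z)$, over closed substacks $Z\subset I$ finite over $\mathcal X$. It follows that $K_*(\mathcal A)=\operatorname{colim}_ZG_*(Z)$. So every class has the form $a_*x$, and (2) determines the product.

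**Parts 2 and 3.** Let $(\mathcal C,\Phi)$ satisfy (U). Formula (3) holds by Proposition 5.1. Formulas (2) and (6) show that $\Phi_*$ is multiplicative, and it preserves the unit. It is bijective for tight extensions by the theorem of the heart. Condition (U) holds in part 2 by Proposition 4.1, and in part 3 by the discussion above.

**The explicit formula.** Suppose $\mathcal X$ is Deligne–Mumford with finite inertia and stabilizer orders invertible in $k$. Étale locally on its coarse space, $\mathcal X=[U/G]$ with $U$ smooth and $G$ finite of invertible order. Then
$$I=\Big[\coprod_gU^g\big/G\Big],\qquad I^2=\Big[\coprod_{g,h}U^g\cap U^h\big/G\Big].$$
All these fixed schemes are smooth.

Let $J,J'$ be the ideals of $U^g,U^h$. Their intersection is smooth, so in suitable étale coordinates both are coordinate subspaces. The Koszul complex then shows two things:

* $f\mapsto df$ identifies $\mathcal Tor_1(\mathcal O/J,\mathcal O/J')=(J\cap J')/JJ'$ with $E^\vee$;
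* multiplication identifies $\Lambda^i\mathcal Tor_1$ with $\mathcal Tor_i$.

These identifications are canonical, so they glue. For $Y=I\times^{\mathbf L}_{\mathcal X}I$ we obtain $[\mathcal O_Y]=j_*\lambda_{-1}(E^\vee)$ in $G_0(Y)$.

Let $r_1,r_2:Y\to I$ be the projections. We have $G_*(I)=K_*(\mathrm{Perf}\,I)$, and $G_*(Y)$ is a module over $K_*(\mathrm{Perf}\,Y)$. The projection formula gives
$$x\boxtimes y=r_1^*x\cdot r_2^*y\cdot[\mathcal O_Y]=j_*\big(q_1^*x\cdot q_2^*y\cdot\lambda_{-1}(E^\vee)\big).$$
Taking $a=b=\mathrm{id}_I$ in (2) gives (1) with $V=E$. ∎

## 7. Proof of Theorem B

The only property of $\mathcal R$ that we need is its rank [JKK, EJK]. At a point $(\xi,g,h)$ of $I^2$, with $T=T_\xi\mathcal X$, the rank is
$$\operatorname{age}(g)+\operatorname{age}(h)+\operatorname{age}((gh)^{-1})-\dim T/T^{\langle g,h\rangle}.$$
Here $\operatorname{age}(g)=\sum\alpha_i$ if $g$ has eigenvalues $\exp(2\pi\sqrt{-1}\,\alpha_i)$ on $T$, with $0\le\alpha_i<1$. In particular, $\mathcal R$ vanishes on the locus $gh=1$.

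Theorem A(2) shows that condition 1 implies condition 2, and Theorem A(3) gives the converse. Under condition 3 both $E$ and $\mathcal R$ vanish, so condition 2 holds.

Now suppose condition 3 fails. Choose a point $\xi$ with stabilizer $G$, and an element $h\in G$ whose action on $T$ has prime order $\ell$. Put
$$\delta=\det\big(1-h\mid(T/T^h)^\vee\big).$$
This is a nonempty product of factors $1-\zeta$, with each $\zeta$ a primitive $\ell$-th root of unity. So $\delta$ is nonzero and lies in the proper ideal $(1-\zeta)\subset\mathbb Z[\zeta]$. Hence
$$\delta\ne0,1.\tag{10}$$

Let $N=p^*T_{\mathcal X}/T_I$ and $d=\lambda_{-1}(N^\vee)\in K_0(I)$. The map $q_1$ identifies the locus $gh=1$ in $I^2$ with $I$. On this locus $\mu=ep$ and $E=N$. So for $x\in K_0(I)$, the untwisted component of $x*_{\rm orb}[\mathcal O_I]-x*_{\rm vir}[\mathcal O_I]$ is
$$p_*\big(x(1-d)\big)\in K_0(\mathcal X).\tag{11}$$

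For any $z\in K_0(I)$, traces on derived fibres satisfy
$$\operatorname{tr}\big(h\mid(p_*z)_\xi\big)=\sum_{g\in C_G(h)}\operatorname{tr}\big(h\mid(zd)_{(\xi,g)}\big).$$
To see this, work in a chart $[U/G]$ at $\xi$ and apply the self-intersection formula to each $U^g\subset U$. The element $h$ permutes these summands by conjugation, so only those with $g\in C_G(h)$ contribute.

Put $u=d(1-d)$ and take $x=u^\vee$. The trace of $h$ on (11) is then
$$\sum_{g\in C_G(h)}\big|\operatorname{tr}(h\mid u_{(\xi,g)})\big|^2\ \ge\ |\delta(1-\delta)|^2>0,$$
where we kept only the term $g=h$. So the two products differ. ∎

## 8. Proof of Theorem C

**Step 1: a central element acting nontrivially.** Choose $\xi$ whose stabilizer $G$ is nontrivial of least possible order. Let $[U/G]$ be a stabilizer-preserving étale chart at $\xi$, and put $T=T_\xi\mathcal X$.

By minimality, $U^h=U^G$ for every $h\ne1$, so $T^h=T^G$. Since the generic stabilizers are trivial, $T^G\ne T$. Thus $G$ acts freely on the nonzero vectors of the nonzero representation $T/T^G$.

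A nontrivial finite group with such a representation is a Frobenius complement, and so has nontrivial centre [Hu, V.8.18]. Choose a central element $g$ of prime order. Then $T^g\neq T$.

For part 2, take $\xi$ to be an isolated stacky point instead. Then $G$ acts freely on $T\setminus\{0\}$, and the same choice gives $T^g=0\neq T$.

**Step 2: an algebra in the heart.** We have $e_*\mathcal O\cong\mathbf 1\odot e_*\mathcal O\cong\mathbf 1\star e_*\mathcal O\cong\mathbf 1$. Let $\mathfrak m$ be the ideal of the closed substack $BG\subset\mathcal X$ at $\xi$, and put $R=e_*\mathcal O_{BG}$. There is an exact sequence
$$0\to e_*\mathfrak m\to\mathbf 1\xrightarrow{\eta}R\to0.\tag{12}$$

For $A\in\mathrm{coh}(I)$, the maps $A\to R\odot A$ and $A\to A\odot R$ are epimorphisms, with targets isomorphic to $A/\mathfrak mA$. A surjective endomorphism of a coherent sheaf is invertible. So each of these maps is an isomorphism exactly when $\mathfrak mA=0$.

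In particular, $\eta\odot1$ and $1\odot\eta$ are isomorphisms $R\to R\odot R$. They are equal, since they agree after precomposition with the epimorphism $\eta$. Their inverse makes $R$ an algebra.

Likewise, a coherent sheaf $A$ admits a left, right or bimodule structure over $R$ exactly when $\mathfrak mA=0$. The structure is then unique, and every morphism between such sheaves respects it. All the required identities can be checked after precomposition with epimorphisms induced by $\eta$, where they are the unit identities.

For such modules, both maps $A\odot R\odot B\to A\odot B$ are inverse to $1\odot\eta\odot1$. Hence $A\odot_RB=A\odot B$.

**Step 3: an invertible bimodule.** The sheaves killed by $\mathfrak m$ are the sheaves on $I(BG)=[G/G]$. For a representation $V$ of $G$ and a central element $z$, let $V_z$ denote $V$ placed on the component $z$. Then $V_z\star V'_{z'}\cong(V\otimes V')_{zz'}$.

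Put $\theta=\mathbb C_g$ and $\theta'=\mathbb C_{g^{-1}}$. By Step 2 these are mutually inverse $R$-bimodules in the heart. By Corollary 3.2, they are mutually inverse in ${}_R\mathcal D_R$, and tensoring with them preserves discrete modules.

Let $V=\mathbb C[G]$, so that $V_1=e_*\xi_*\mathbb C$. Write $\operatorname{Ext}_R$ for Ext groups in ${}_R\mathcal D$. Applying the equivalence $\theta'\otimes_R-$ gives
$$\operatorname{Ext}^2_R(\theta,V_g)\cong\operatorname{Ext}^2_R(R,V_1)\cong\operatorname{Ext}^2_{\mathcal C}(\mathbf 1,V_1).\tag{13}$$

**Step 4: proof of part 1.** Consider the free module $F=R\otimes\theta$. Tensoring (12) with $\theta$ gives
$$\pi_0F=\theta,\qquad\pi_1F\cong e_*\mathfrak m\odot\theta\cong e_*\mathfrak m\star\theta\cong(T^\vee)_g.$$
The triangle $\tau_{\ge1}F\to F\to\theta$ yields an exact sequence
$$\operatorname{Ext}^1_R(F,V_g)\to\operatorname{Hom}(\pi_1F,V_g)\to\operatorname{Ext}^2_R(\theta,V_g).\tag{14}$$
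It is $\mathbb C$-linear, through the action of scalars on $V_g$.

The middle term is $\operatorname{Hom}_G(T^\vee,\mathbb C[G])$, which has dimension $\dim T$.

The first term is $\operatorname{Ext}^1_{\mathcal C}(\theta,V_g)$, which equals $\operatorname{Ext}^1$ in the heart $\mathrm{coh}(I)$. There $\theta$ is the structure sheaf of the residual gerbe at the point $\gamma=(\xi,g)$, and $V_g=\gamma_*\mathbb C$. By adjunction, this group is $T_\gamma I=T^g$.

Since $\dim T^g<\dim T$, the last term of (14) is nonzero. By (13), $\operatorname{Ext}^2_{\mathcal C}(\mathbf 1,V_1)\ne0$.

On the other hand, $e$ is an open and closed immersion. So the corresponding group in $\mathrm{Coh}(I)$ is $H^2(\mathcal X,\xi_*\mathbb C)=0$. This proves part 1.

**Step 5: proof of part 2.** We have
$$\theta\otimes\theta'\simeq\theta\otimes_R(R\otimes R)\otimes_R\theta'.$$
By Step 3,
$$\pi_i(\theta\otimes\theta')\cong\theta\star\pi_i(R\otimes R)\star\theta'\cong\pi_i(R\otimes R).$$
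The last isomorphism holds because convolution with $\theta$ and $\theta'$ translates a sheaf on $[G/G]$ by the central elements $g$ and $g^{-1}$. Thus $[\theta][\theta']=[R]^2$ in $K_0(\mathcal C)$.

We show that this identity fails for $*_{\rm orb}$. Since $T^g=0$, the sheaves $\theta$ and $\theta'$ are structure sheaves of connected components of $I$. Since $\mathcal R$ vanishes where $gh=1$, we get $[\theta]*_{\rm orb}[\theta']=[R]$. For the same reason, $[R]*_{\rm orb}[R]$ is the ordinary square of $[\mathcal O_{BG}]$ in $K_0(\mathcal X)$.

The traces of $g$ at $\xi$ on these two classes are $\delta$ and $\delta^2$, where $\delta=\det(1-g\mid T^\vee)$. They differ, by the argument for (10). ∎
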